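\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[width=5.65in,height=7.85in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\def\P{{\mathbf{P}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\K{{\mathbb{K}}}
\def\F{{\mathbb{F}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\cO{{\mathcal{O}}}
\def\one{{\mathbf{1}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Universality of logarithmic derivations]
{On the universality of logarithmic derivations of line arrangements}
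\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which vector bundles on the projective plane come from the logarithmic
derivations of a line arrangement. We prove that every complex bundle of rank
two does, up to twist, after reduction modulo a positive proportion of the
primes. This determines, up to a shift of degrees, all the graded Betti numbers
that occur for arrangements of rank three over arbitrary fields. The same
construction shows that Ziegler's conjecture on critical arrangements fails by
an arbitrarily large margin in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ and put $S=\K[x,y,z]$. Throughout, $\A$ is a central, essential
arrangement in $\K^3$, which we view as a set of lines in $\P^2$. We choose an
equation $\alpha_H$ for each $H\in\A$, and write $Q(\A)$ for their product and
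$\A^H$ for the set of intersection points on $H$. The \textbf{logarithmic
derivations} of $\A$ form the module
\[
D(\A):=\set{\theta\in\Der S\mid \alpha_H \text{ divides }\theta(\alpha_H)
\text{ for all } H\in\A},
\]
graded so that constant derivations have degree $0$. Its dual is the module
$\Omega^1(\A)$ of logarithmic $1$-forms. The Euler derivation $\theta_E$ spans a
direct summand of $D(\A)$, and we set $D_0(\A):=D(\A)/S\theta_E$. The arrangement
is \textbf{free} with exponents $(1,d_1,d_2)$ when
$D_0(\A)\cong S[-d_1]\oplus S[-d_2]$.

The module $D_0(\A)$ is reflexive of rank two. Hence its sheaf
$\widetilde{D_0(\A)}$ is a vector bundle on $\P^2$, and
$D_0(\A)=H^0_*(\widetilde{D_0(\A)})$. We call a bundle \textbf{logarithmic} if it
is isomorphic to a twist of some $\widetilde{D_0(\A)}$. Much of the work on
generators and resolutions of these modules, from Ziegler's \cite{Z2} onward,
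treats special cases of one question.

\begin{problem}\label{prob}
Which rank two bundles on $\P^2$ are logarithmic? In particular, which minimal
free resolutions can $D_0(\A)$ have?
\end{problem}

The known answers concern particular families. Generic arrangements give
Steiner bundles \cite{DK}, and so do deformations of the Weyl arrangement of type
$A_2$ \cite{AFV}. Deleting a line from a free arrangement leaves at most one
relation \cite{A5}. Abe and Denham \cite{AD} found the generators of $\Omega^1$
for generic cuts of free arrangements, as Ziegler had conjectured. Recent
examples show that the bundle can be subtle: its generic splitting type over
$\CC$ is not combinatorial \cite{AAS}, and Tsujie \cite{Ts} disproved Terao's
conjecture over $\F_{121}$. We know of no earlier result that realizes an
arbitrary bundle or an arbitrary resolution.

Our main theorem says that, once reduction modulo primes is allowed, being
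logarithmic is no restriction at all.

\begin{theorem}\label{main}
Let $E$ be a vector bundle of rank two on $\P^2_\CC$, and let $\delta\ge0$. There
are a finitely generated subring $R\subset\CC$, a vector bundle $E_R$ on $\P^2_R$
with $E_R\otimes_R\CC\cong E$, and an integer $a$ with the following property.
For every prime $p$ and every ring homomorphism $R\to\F_p$, there is an
arrangement $\A$ in $\F_p^3$ such that
\[
\widetilde{D_0(\A)}\cong (E_R\otimes_R\F_p)(a-p),
\]
and $\abs{\A^H}\le\frac12\abs{\A}-\delta$ for all $H\in\A$. Such homomorphisms
exist for all $p$ in a set of primes of positive density.
\end{theorem}

The ring $R$ may be replaced by any larger finitely generated subring of $\CC$.
Thus, if $E$ is defined over $\Q$, its ordinary reduction modulo $p$ is
logarithmic for a positive proportion of the primes. We deduce an answer to the
second half of Problem~\ref{prob}.

\begin{theorem}\label{betti}
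Let $r\ge0$, and let $d_1\le\dots\le d_{r+2}$ and $e_1\le\dots\le e_r$ be
integers. The following are equivalent.
\begin{itemize}
\item[(1)] For some integer $t$ and some arrangement $\A$ over some field, there
is a minimal free resolution
\[
0\to\bigoplus_{i=1}^r S[-e_i-t]\to\bigoplus_{i=1}^{r+2}S[-d_i-t]\to D_0(\A)\to0 .
\]
\item[(2)] $e_i>d_{i+2}$ for $1\le i\le r$.
\end{itemize}
If they hold, the field can be taken to be $\F_p$ for all $p$ in a set of primes
of positive density.
\end{theorem}

Condition (2) is that of Bohnhorst and Spindler \cite{BS} for the existence of a
vector bundle with these Betti numbers. What is new is that arrangements impose
no further condition.

Our last result returns to a question of Ziegler. An arrangement is
\textbf{$d$-critical} if $\Omega^1(\A)$ is nonzero in degree $-d$, while
$\Omega^1(\A\setminus\set H)$ vanishes in that degree for each $H\in\A$. This
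forces $\abs\A-\abs{\A^H}\ge d$ for every $H$.

\begin{conj}[{\cite[Conjecture 8.6]{Z2}}]\label{Zconj}
A $d$-critical arrangement contains some $H$ with $\abs\A-\abs{\A^H}=d$.
\end{conj}

The conjecture was disproved in \cite{AD}. Each of the explicit examples there
has a line with $\abs\A-\abs{\A^H}=d+1$, so one might hope to repair the
conjecture by allowing a bounded error. In positive characteristic this is
impossible.

\begin{theorem}\label{critical}
For every prime $p$ and every $\delta\ge0$, there are a power $q$ of $p$ and a
free arrangement $\A$ in $\F_q^3$ with exponents $(1,q,q)$ that is $q$-critical
and satisfies $\abs\A-\abs{\A^H}\ge q+\delta$ for all $H\in\A$.
\end{theorem}

All our arrangements live over finite fields. We do not solve
Problem~\ref{prob} for complex arrangements, and we do not decide any open case
of Terao's conjecture.

The proof of Theorem~\ref{main} runs as follows. We take all but $k$ of the
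rational lines through a point, together with a set $U$ of further lines. The
bundle of this arrangement depends only on how $U$ meets the $k$ omitted lines
(Section~\ref{sec:prelim}). Any intersection pattern of bounded size that
satisfies some moment conditions, and has no obvious obstruction, is realized by
a set $U$ (Section~\ref{sec:proj}). Finally, every bundle comes from such a
pattern (Section~\ref{sec:univ}).

Several ingredients are borrowed. The Frobenius derivation was applied to
arrangements in \cite{Z90,Y,Ts}, and the bundle was studied from a point of high
multiplicity in \cite{FV}. Moment conditions and products of binomials are
standard tools in tomography; see \cite{HT}. The plan of finding a signed
solution and then correcting it against an algebraic template comes from design
theory \cite{GJ,Ke}.

\section{Preliminaries}\label{sec:prelim}

We use two classical results, both valid over any field.

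\begin{theorem}[Saito's criterion, \cite{Sa}, {\cite[Ch.~4]{OT}}]\label{saito}
Three elements of $D(\A)$ form a basis if their coefficient determinant is a
nonzero constant times $Q(\A)$. Three elements of $\Omega^1(\A)$ form a basis if
and only if their wedge product is a nonzero constant times
$Q(\A)^{-1}dx\wedge dy\wedge dz$.
\end{theorem}

\begin{theorem}[Terao, \cite{T}, {\cite[Ch.~4]{OT}}]\label{adddel}
If $\A$ and $\A\setminus\set H$ are free with exponents $(1,d_1,d_2)$ and
$(1,d_1,d_2-1)$, respectively, then $\abs{\A^H}=d_1+1$.
\end{theorem}

We write elements of the group ring of an abelian group as $T=\sum n_g[g]$, so
that $[0]=1$. Put $\deg T=\sum n_g$ and $\abs T=\sum\abs{n_g}$. A finite subset
of the group is identified with the sum of its elements. For
$D=\sum n_t[t]\in\Z[\K]$ and $m\ge1$, let
\[
\Phi_D:=\prod_t(y-tz)^{n_t}\in\K(y,z),\qquad M_m(D):=\sum_t n_tt^m\in\K .
\]

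Now let $q$ be a prime power, let $k\ge2$ divide $q-1$, and let
$\mu\subset\F_q$ be the group of $k$-th roots of unity. Put
\[
O:=(0:1:0),\qquad h:=x^k-z^k,\qquad H_\zeta:=\set{x=\zeta z}\quad(\zeta\in\mu).
\]
Let $G$ be the additive group of affine functions $u=\sigma x+\beta$ over $\F_q$.
We identify $u$ with the line $y=\sigma x+\beta z$, and call it
\textbf{horizontal} if its slope $\sigma$ is zero. Evaluation at $\zeta\in\mu$
gives a ring homomorphism
\[
\pi_\zeta\colon\Z[G]\to\Z[\F_q],\qquad [u]\mapsto[u(\zeta)],
\]
which we call a \textbf{projection}. Let $\one:=\sum_{t\in\F_q}[t]$.

\begin{define}
For a nonempty subset $U\subseteq G$, let $\A(U)$ consist of the lines of $U$ and
the $q+1-k$ rational lines through $O$ other than the $H_\zeta$.
\end{define}

\begin{prop}\label{module}
Suppose that $\pi_\zeta U=\one+D_\zeta$ for all $\zeta\in\mu$. Then
$D_0(\A(U))$ is isomorphic to
\[
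M:=\set{(f,g)\in S[k-\abs U]\oplus S[k-q]\ \middle|\
g=\Phi_{D_\zeta}f\text{ on }H_\zeta\text{ for all }\zeta\in\mu}.
\]
\end{prop}

\begin{proof}
Let $\A=\A(U)$ and $\A^+=\A\cup\set{H_\zeta\mid\zeta\in\mu}$. Both contain the
line $z=0$, so for either one we may identify $D_0$ with the module of
logarithmic derivations that kill $z$. Put $L=y^q-yz^{q-1}$, let $F$ be the
product of the forms $y-\sigma x-\beta z$ over $U$, and let
\[
\theta_1=(x^q-xz^{q-1})\partial_x+L\partial_y,\qquad \theta_2=F\partial_y .
\]
We have $\theta_1(\alpha)=\alpha^q-\alpha z^{q-1}$ for every linear form $\alpha$
over $\F_q$. Hence $\theta_1,\theta_2\in D_0(\A^+)$, and they form a basis by
Theorem~\ref{saito}.

Since $h$ is coprime to $Q(\A)$, a derivation $\theta$ lies in $D_0(\A)$ if and
only if $h\theta\in D_0(\A^+)$. So $D_0(\A)$ is the module of pairs $(f,g)$ for
which $g\theta_1-f\theta_2$ is divisible by $h$, graded as in the statement. As
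$h$ divides $x^q-xz^{q-1}$, the condition is $gL\equiv fF\pmod h$. The form $h$
is squarefree, and $F=\Phi_{\one+D_\zeta}=L\,\Phi_{D_\zeta}$ on $H_\zeta$. The
claim follows.
\end{proof}

\section{Sets of lines with prescribed projections}\label{sec:proj}

In this section we construct the sets $U$. We first find a small signed
solution, which requires a prime field. We then turn it into a set, which can be
done over any large finite field.

\begin{prop}\label{signed}
Given $k\ge2$ and $B$, there is a constant $C$ with the following property. Let
$p\equiv1\pmod k$ be prime, and let $D_\zeta\in\Z[\F_p]$, for $\zeta\in\mu$, be
elements of the same degree with $\abs{D_\zeta}\le B$. Suppose that, for
$1\le m\le k-2$, the function $\zeta\mapsto M_m(D_\zeta)$ is given by a
polynomial over $\F_p$ of degree at most $m$. Then there is $T\in\Z[G]$ with
\[
\pi_\zeta T=D_\zeta\quad(\zeta\in\mu),\qquad \abs T\le C(\log p)^{2k}.
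\]
\end{prop}

For $a_1,\dots,a_r\in\F_p$, put
$\langle a_1,\dots,a_r\rangle:=\prod_i([a_i]-1)$. An \textbf{$r$-cube} is an
element $\pm[t]\langle a_1,\dots,a_r\rangle$ of $\Z[\F_p]$. The value of $M_r$ on
it is $\pm r!\,a_1\cdots a_r$.

\begin{lemma}\label{cubes}
Let $1\le r<p$. If $D$ is a sum of $N$ $r$-cubes and $M_r(D)=0$, then $D$ is a
sum of $O(rN\log^2p)$ $(r+1)$-cubes.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo $(r+1)$-cubes. The symbol
$\langle a_1,\dots,a_r\rangle$ is symmetric and vanishes if an entry is zero.
Each of the relations
\[
[t]\langle a_1,\dots,a_r\rangle\equiv\langle a_1,\dots,a_r\rangle,\qquad
\langle a+a',\dots\rangle\equiv\langle a,\dots\rangle+\langle a',\dots\rangle
\]
uses one $(r+1)$-cube. In particular
$\langle 2a,b,\dots\rangle\equiv\langle a,2b,\dots\rangle$ uses two. Represent
$a$ by an integer in $[0,p)$, with binary expansion $\sum_{i\in I}2^i$. Then
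\[
\langle a,b,\dots\rangle\equiv\sum_{i\in I}\langle2^i,b,\dots\rangle
\equiv\sum_{i\in I}\langle1,2^ib,\dots\rangle\equiv\langle1,ab,\dots\rangle ,
\]
using $O(\log^2p)$ cubes. Repeating this gives
$\langle a_1,\dots,a_r\rangle\equiv\langle1,\dots,1,a_1\cdots a_r\rangle$.
Additivity in the last entry now yields
$D\equiv\langle1,\dots,1,M_r(D)/r!\rangle=0$, within the stated count.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{signed}]
Implied constants depend only on $k$ and $B$. For $1\le r\le k-1$ we construct
$T_r\in\Z[G]$, with $\abs{T_r}=O(1)$, such that each $D_\zeta-\pi_\zeta T_r$ is a
sum of $O((\log p)^{2r-2})$ $r$-cubes. We start with $T_1=(\deg D_\zeta)[0]$.

Suppose $T_r$ is given and $r\le k-2$. The function
$\zeta\mapsto M_r(\pi_\zeta T_r)$ is a polynomial of degree at most $r$, being a
signed sum of $r$-th powers of affine functions. By hypothesis, then,
\[
M_r(D_\zeta-\pi_\zeta T_r)=\sum_{s=0}^rc_s\zeta^s
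\]
for some $c_s\in\F_p$. Write $c_sx^s/r!$ as a product $u_{s,1}\cdots u_{s,r}$ of
elements of $G$, and put
\[
T_{r+1}=T_r+\sum_{s=0}^r\prod_{i=1}^r([u_{s,i}]-1).
\]
Each $D_\zeta-\pi_\zeta T_{r+1}$ is a sum of $O((\log p)^{2r-2})$ $r$-cubes, and
$M_r$ vanishes on it. Lemma~\ref{cubes} completes the inductive step.

It remains to lift $(k-1)$-cubes. Fix $\zeta$, and index the entries of such a
cube by $\mu\setminus\set\zeta$. The element
\[
\pm[t]\prod_{\xi\ne\zeta}
\left(\left[a_\xi\,\frac{x-\xi}{\zeta-\xi}\right]-1\right)\in\Z[G]
\]
is sent to the given cube by $\pi_\zeta$, and to zero by every other projection.
Adding these lifts to $T_{k-1}$ gives $T$.
\end{proof}

\begin{prop}\label{realize}
Given $k\ge2$, there is a constant $C_k$ with the following property. Let
$q\equiv1\pmod k$ be a prime power, and let $T\in\Z[G]$ satisfy
$q\ge C_k(\abs T+1)^3$. Suppose that the elements $D_\zeta:=\pi_\zeta T$ have
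pairwise disjoint supports and that all their coefficients are at least $-1$.
Then there is a subset $U\subseteq G$ such that
\begin{itemize}
\item[(1)] $\pi_\zeta U=\one+D_\zeta$ for all $\zeta\in\mu$, and
\item[(2)] $\abs{\A(U)^H}\le q+2-k$ for all $H\in\A(U)$.
\end{itemize}
\end{prop}

\begin{proof}
By a \emph{mark} we mean a pair $(\zeta,t)\in\mu\times\F_q$, and we call $t$ its
\emph{height}. A line $u$ carries the $k$ marks $(\zeta,u(\zeta))$. The lines of
an element of $\Z[G]$ are \emph{positive} or \emph{negative} according to the
signs of their coefficients. We let $m^\pm(\zeta,t)$ count the positive and
negative lines that carry $(\zeta,t)$, with multiplicity. Let $Y$ be the set of
heights of marks on the lines of $T$. It contains the support of each $D_\zeta$.

\smallskip\noindent\emph{Step 1: separating the lines.}
We construct $T'$, with the same projections as $T$ and with
$\abs{T'}\le(k+1)2^k\abs T$, such that:
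\begin{itemize}
\item[(a)] each line of $T'$ carries at most one mark with height in $Y$;
\item[(b)] no mark with height in $Y$ has both $m^+>0$ and $m^->0$;
\item[(c)] for $t\notin Y$, at most one mark of height $t$ is carried by lines of
$T'$, and such a mark has $m^+=m^-=1$.
\end{itemize}
Given $v\in G$ and $w_\xi=\lambda_\xi(x-\xi)$ for $\xi\in\mu$, let
\[
K=\sum_{I\subseteq\mu}(-1)^{\abs I}[v_I],\qquad v_I=v+\sum_{\xi\in I}w_\xi .
\]
All projections of $K$ vanish. We modify the current element by two kinds of
moves.
\begin{itemize}
\item[(I)] Take a line $v$ of sign $\varepsilon$, and subtract $\varepsilon K$.
All the $\lambda_\xi$ are free, and we put $\Xi=\mu$.
\item[(II)] Take a positive line $v$ and a negative line $u$ that carry the same
mark $(\zeta,t)$. Put $w_\zeta=u-v$, and subtract $K$. The free parameters are
indexed by $\Xi=\mu\setminus\set\zeta$.
\end{itemize}

The marks on the lines of $K$ are the pairs $(\eta,v_I(\eta))$ with
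$\eta\notin I$, and such a mark is carried by $v_I$ and $v_{I\cup\set\eta}$. Call
it \emph{new} if $I$ meets $\Xi$. The height of a new mark is a nonconstant affine
function of the free parameters, in which $\lambda_\xi$ has coefficient
$\eta-\xi$ if $\xi\in I$, and $0$ otherwise. The linear part therefore determines
$\eta$ and $I\cap\Xi$. In move (II), whether $\zeta\in I$ is then determined by
the constant term, because $w_\zeta(\eta)\ne0$ for $\eta\ne\zeta$. So these
affine functions are pairwise distinct.

Choose the free parameters so that the new heights are distinct, lie outside
$Y$, and differ from all heights currently in use. For the number of moves made
below, this excludes $O_k(\abs T+1)$ affine hyperplanes of $\F_q^\Xi$. These are
fewer than $q$, so a choice exists. In particular every $w_\xi$ is nonzero.

A move deletes one copy of $v$, and in case (II) one copy of $u$. It introduces
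the lines $v_I$ with $I\cap\Xi\ne\emptyset$. Each of them carries a new mark, so
it did not occur before. They are also distinct, since two that share a new mark
differ by some $w_\eta$. Each new mark has $m^+=m^-=1$. The line $v_I$ carries a
mark that is not new only if $I\cap\Xi=\set\eta$ for some $\eta$. In that case it
carries exactly one, inherited from the deleted line $v_{I\setminus\set\eta}$,
which had the same sign. Hence $m^\pm$ are unchanged at the old marks, except
that move (II) lowers both $m^\pm(\zeta,t)$ by one.

Apply move (I) to each line of $T$, counted with multiplicity. Then (a) and (c)
hold. Next apply move (II) at marks with height in $Y$ for as long as possible.
This preserves (a) and (c), and it stops after at most $k\abs T$ moves. The result
is $T'$.

\smallskip\noindent\emph{Step 2: removing the negative lines.}
By (a) and (c), no line of $T'$ is horizontal. For $t\in Y$, property (b) shows
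that $m^-(\zeta,t)$ is the negative part of the coefficient of $[t]$ in
$D_\zeta$. The hypotheses on the $D_\zeta$, together with (c), give
\begin{equation}\label{eq:once}
\sum_{\zeta\in\mu}m^-(\zeta,t)\le1\qquad\text{for all }t\in\F_q .
\end{equation}
For $u=\sigma x+\beta$ with $\sigma\ne0$, put
\[
J(u)=\sum_{\eta\in\mu}\bigl([\eta\sigma x+\beta]-[\eta\sigma+\beta]\bigr)\in\Z[G].
\]
This exchanges the $k$ horizontal lines at the heights of $u$ for the
\emph{rotations} $u(\eta x)$ of $u$. Since $\mu$ is a group, all projections of
$J(u)$ vanish. Let $U_0$ be the set of all horizontal lines, and put
\[
U_1=U_0+T'+\sum_{u\text{ negative in }T'}J(u).
\]
Then $\pi_\zeta U_1=\one+D_\zeta$. We claim that $U_1$ is a set.

By \eqref{eq:once}, the negative lines have multiplicity one, and their sets of
heights are disjoint. So no horizontal line is removed twice, and all the
rotations are distinct. Each negative line is cancelled by its own trivial
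rotation. A positive line $w$ of $T'$ carries a mark whose height $t$ lies
outside $Y$, so it has multiplicity one by (c). If $w$ were a nontrivial rotation
of a negative line, two different marks of height $t$ would be in use, contrary
to (c). This proves the claim.

Every $u\in U_1$ satisfies
\begin{equation}\label{eq:onemark}
u(\zeta)\text{ lies in the support of }D_\zeta\text{ for at most one }\zeta\in\mu .
\end{equation}
For horizontal lines this holds because the supports are disjoint. For the others
it follows from (a), as rotation only permutes the heights of a line.

\smallskip\noindent\emph{Step 3: reducing the number of intersection points.}
Let $N\le k\abs{T'}$ be the number of non-horizontal lines of $U_1$, and put
$N'=N+2$. The integers $n_i=2N'i^2+i$, for $1\le i\le N'$, have pairwise distinct
differences $n_i-n_{i'}$ ($i\ne i'$). Taking $C_k$ large, we have
$(q-1)/k>2n_{N'}$. Let $\gamma$ generate $\F_q^*$, and put
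$\Sigma=\bigcup_i\gamma^{n_i}\mu$. Then
\[
\abs\Sigma=kN',\qquad
\abs{c\Sigma\cap\Sigma}\le k\quad\text{for all }c\in\F_q\setminus\mu .
\]
Choose $\beta$ so that $\beta+\Sigma$ avoids $Y$ and all heights of $T'$. This
excludes only $O_k((\abs T+1)^2)$ values. Then
\[
U=U_1+\sum_{\sigma\in\Sigma}\bigl([\sigma x+\beta]-[\sigma+\beta]\bigr)
\]
is again a set, and it satisfies (1) and \eqref{eq:onemark}.

We check (2). Any two lines of $U$ meet on a rational line through $O$. If they
meet on $H_\zeta$, they do so at a height in the support of $D_\zeta$. By
\eqref{eq:onemark}, a line of $U$ therefore has at most $(q+1-k)+1$ intersection
points. On the line $x=cz$ with $c\notin\mu$, the lines of $U$ pass through at
most $N+k$ of the $kN'$ points with $y/z\in\beta+\Sigma$. So they miss at least
$k$ rational points other than $O$, and this line has at most $q+1-k$
intersection points. Finally, $U$ has at most $1+N+kN'\le q-k$ slopes, which
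gives the same bound on $z=0$.
\end{proof}

\section{Universality of logarithmic bundles}\label{sec:univ}

We now prove Theorems~\ref{main} and \ref{betti}. Let $E$ be a rank two bundle on
$\P^2_\CC$. Put $c=c_1(E)$ and fix an isomorphism $\det E\cong\cO(c)$. Step 2
above needs the omitted lines to be indexed by roots of unity, so we first move
the zeros of a section onto such lines.

\begin{lemma}\label{torsion}
There are an integer $a$ with $2a+c\ge0$ and a section $s\in H^0(E(a))$,
transverse to the zero section, such that $x/z$ is a root of unity at every zero
of $s$.
\end{lemma}

\begin{proof}
We only consider integers $a$ so large that $2a+c\ge0$, and that $E(a')$ is
globally generated with $H^1(E(a'))=0$ for all $a'\ge a$. Let
$V_a\subset H^0(E(a))$ consist of the transverse sections with no zero on $xz=0$.
It is open, and nonempty by Bertini's theorem. Its members have
$N_a=c_2(E(a))$ zeros, and $N_{a+1}=N_a+2a+c+1$. Locally on $V_a$, the values of
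$x/z$ at the zeros define a holomorphic map $\psi$ to $(\CC^*)^{N_a}$. Let
$\kappa(a)$ be $N_a$ minus the largest rank of $d\psi$.

It suffices to find $a$ with $\kappa(a)=0$. Indeed, the variety of sections in
$V_a$ with an ordering of their zeros then maps dominantly to $(\CC^*)^{N_a}$. Its
image contains a nonempty Zariski open set, and hence a torsion point. So we
assume $\kappa(a)>0$ and prove that $\kappa(a+1)<\kappa(a)$.

Take $s\in V_a$ at which $d\psi$ has the largest rank, and let $P_i$ be its zeros.
We have $d\psi_s(\sigma)=(\varphi_i(\sigma(P_i)))_i$, where
$\varphi_i=-d(x/z)\circ(ds)^{-1}$ is a nonzero functional on the fibre at $P_i$.
Choose a nonzero vector $(\lambda_i)$ that annihilates the image of $d\psi_s$. For
a general linear form $\ell$ and a general $\tau\in H^0(E(a+1))$,
\begin{equation}\label{eq:newdir}
\sum_i\lambda_i\,\varphi_i\bigl((\tau/\ell)(P_i)\bigr)\ne0 .
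\end{equation}
To see this, pick $i$ with $\lambda_i\ne0$, and pick $\tau$ such that
$\varphi_i((\tau/z)(P_i))\ne0$. The left side, as a function of $\ell$, then has a
pole along $\ell(P_i)=0$.

The general line $\Lambda=\set{\ell=0}$ avoids $O$ and the $P_i$. Since $s$ has no
zero on $\Lambda$ and $H^1(E(a))=0$, the map
\begin{equation}\label{eq:onto}
H^0(E(a+1))\to H^0(\cO_\Lambda(2a+c+1)),\qquad \tau\mapsto s\wedge\tau|_\Lambda,
\end{equation}
is onto. So we may also assume that $s\wedge\tau$ has $2a+c+1$ simple zeros $Q_j$
on $\Lambda$, none of them on $xz=0$.

Consider the sections $\ell s'+\epsilon\tau'$ for $(s',\tau',\epsilon)$ near
$(s,\tau,0)$. When $\epsilon\neq0$ is small, their zeros are near the $P_i$ or
near $\Lambda$. Near $P_i$ they are the zeros of $s'+\epsilon\tau'/\ell$. Near a
point of $\Lambda$, extend $s'$ to a local frame $(s',e)$ and write
$\tau'=fs'+ge$. The zeros there are given by $\ell+\epsilon f=g=0$. At
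$(s,\tau,0)$, these systems have the simple solutions $P_i$ and $Q_j$, and no
others. Hence $\ell s'+\epsilon\tau'\in V_{a+1}$ for small $\epsilon\ne0$, and
\[
\Psi(s',\tau',\epsilon):=\psi(\ell s'+\epsilon\tau')
\]
extends holomorphically across $\epsilon=0$.

We bound the rank of $d\Psi$ at $(s,\tau,0)$. Varying $\tau'$ fixes the $P_i$, and
by \eqref{eq:onto} it moves the $Q_j$ freely along $\Lambda$, on which $x/z$ is a
coordinate. On the coordinates indexed by the $P_i$, varying $s'$ gives the image
of $d\psi_s$. Varying $\epsilon$ gives a vector outside that image, by
\eqref{eq:newdir}. So the rank is at least
\[
(2a+c+1)+(N_a-\kappa(a))+1=N_{a+1}-\kappa(a)+1 .
\]
The same bound holds at nearby points with $\epsilon\ne0$, where $\Psi$ factors
through $\psi$. Thus $\kappa(a+1)<\kappa(a)$.
\end{proof}

Fix $a$ and $s$ as in Lemma~\ref{torsion}, and let $Z$ be the zero scheme of $s$.
Choose an integer $k\ge2a+c+\delta+2$ such that $h=x^k-z^k$ vanishes on $Z$, and
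put
\[
j=k-2a-c .
\]
In the next lemma, $\mu$ and the lines $H_\zeta$ are taken over $\CC$.

\begin{lemma}\label{data}
After a change of coordinates $y\mapsto y+\gamma x$, there are a section
$s'\in H^0(E(a+j))$ and elements $D_\zeta\in\Z[\CC]$ of degree $j$, for
$\zeta\in\mu$, such that:
\begin{itemize}
\item[(1)] $s\wedge s'=h$, and $s'=\Phi_{D_\zeta}s$ on $H_\zeta$;
\item[(2)] the $D_\zeta$ have pairwise disjoint supports, and all their
coefficients are at least $-1$;
\item[(3)] for each $m\ge1$, the function $\zeta\mapsto M_m(D_\zeta)$ is given by
a polynomial of degree at most $m$.
\end{itemize}
\end{lemma}

\begin{proof}
The Koszul sequence of $s$ gives
\[
0\to\cO(j)\to E(a+j)\xrightarrow{\,s\wedge\,}\mathcal I_Z(k)\to0 .
\]
Since $H^1(\cO(j))=0$, there is $s'$ with $s\wedge s'=h$. On $H_\zeta$ we then
have $s'=\rho_\zeta s$ for a rational section $\rho_\zeta$ of $\cO(j)$. Its poles
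are simple, because $s$ is transverse.

As $s(O)\ne0$, we can extend $s$ to a frame near $O$. Let $\rho$ be the
coefficient of $s$ in $s'$. It is regular near $O$ and restricts to $\rho_\zeta$
on each $H_\zeta$. After adding a constant multiple of $y^js$ to $s'$, we may
assume that $\rho/y^j$ equals $1$ at $O$. Then $\rho_\zeta=\Phi_{D_\zeta}$ for
some $D_\zeta$ of degree $j$ with coefficients at least $-1$. The coordinate
change $y\mapsto y+\gamma x$ preserves this normalization and translates
$D_\zeta$ by $\gamma\zeta$. A general $\gamma$ makes the supports disjoint. This
proves (1) and (2).

Expand $\log(\rho/y^j)=\sum_{m\ge1}f_m(x/y,z/y)$ at $O$, with $f_m$ homogeneous
of degree $m$. Restricting to $H_\zeta$ gives
\[
\sum_{m\ge1}f_m(\zeta,1)(z/y)^m=\log(\Phi_{D_\zeta}/y^j)
=-\sum_{m\ge1}\frac{M_m(D_\zeta)}{m}(z/y)^m .
\]
Hence $M_m(D_\zeta)=-mf_m(\zeta,1)$, which proves (3).
\end{proof}

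\begin{proof}[Proof of Theorem~\ref{main}]
Choose a finitely generated ring $R\subset\CC$ over which $E$, its determinant,
the coordinate change, the sections $s$ and $s'$, and the identities in
Lemma~\ref{data}(1) are defined. Here denominators are cleared in the second
identity. Adjoin to $R$ the group $\mu$, the number $1/k$, the points in the
supports of the $D_\zeta$, the inverses of their nonzero differences, and the
coefficients of the polynomials in Lemma~\ref{data}(3) for $m\le k-2$.

Let $C$ and $C_k$ be the constants of Propositions~\ref{signed} and
\ref{realize}, with $B=\max_\zeta\abs{D_\zeta}$. Only finitely many primes violate
\[
p\ge C_k\bigl(C(\log p)^{2k}+1\bigr)^3 ,
\]
and we invert them in $R$.

Now let $R\to\F_p$ be a homomorphism, and put $E_p=E_R\otimes_R\F_p$. We keep the
same names for the reductions of our data. The group $\mu$ injects into $\F_p^*$,
so $p\equiv1\pmod k$. The reduced $D_\zeta$ satisfy Lemma~\ref{data}(1) and (2),
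and they satisfy (3) for $m\le k-2$. Propositions~\ref{signed} and \ref{realize}
give a set $U$ with $\pi_\zeta U=\one+D_\zeta$, and hence with $\abs U=p+j$. Let
$\A=\A(U)$. Then $\abs\A=2p+1-2a-c$, and for all $H\in\A$,
\[
\abs{\A^H}\le p+2-k\le\tfrac12\abs\A-\delta .
\]

Let $M\cong D_0(\A)$ be the module of Proposition~\ref{module}, and put
$\mathcal M=\widetilde M(p+a+j-k)$. This is the subsheaf of
$\cO(a)\oplus\cO(a+j)$ on which $g=\Phi_{D_\zeta}f$ along each $H_\zeta$. By
Lemma~\ref{data}(1), the map
\[
E_p^\vee\to\cO(a)\oplus\cO(a+j),\qquad\phi\mapsto(\phi(s),\phi(s')),
\]
has determinant $h$ and image in $\mathcal M$. It is therefore injective. Its
cokernel is supported on $h=0$, and has length one at the generic point of each
$H_\zeta$. At that point $\mathcal M$ is a proper subsheaf of
$\cO(a)\oplus\cO(a+j)$. So $E_p^\vee\to\mathcal M$ is an isomorphism in
codimension one. Both sheaves are locally free, so it is an isomorphism. Using
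$E_p^\vee\cong E_p(-c)$ and $k-j=2a+c$, we obtain
\[
\widetilde{D_0(\A)}\cong E_p^\vee(k-j-a-p)\cong E_p(a-p).
\]

Finally, by the Nullstellensatz for $R\otimes\Q$, there is a homomorphism from
$R$ to $\cO_F[1/n]$ for some number field $F$ and some integer $n\ge1$. Every
prime $p\nmid n$ that splits completely in $F$ yields a homomorphism $R\to\F_p$.
These primes have positive density by Chebotarev's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{betti}]
The arguments about bundles here are standard; compare \cite{BS}. Assume (1), and
suppose that $e_i\le d_{i+2}$. By minimality, the first $i$ columns of the
presentation matrix vanish outside the first $i+1$ rows, and their nonzero entries
have positive degree. The maximal minors of this $(i+1)\times i$ block generate an
ideal of height at most two \cite{EN}. So the matrix drops rank at a point of
$\P^2$, although its cokernel is locally free of rank two. This contradiction
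proves (2).

Conversely, assume (2). Consider the $(r+2)\times r$ matrix whose $i$-th column
has the entries
\[
x^{e_i-d_i},\qquad y^{e_i-d_{i+1}},\qquad z^{e_i-d_{i+2}}
\]
in rows $i$, $i+1$, $i+2$, and zeros elsewhere. All the exponents are positive.
Over any field the matrix has rank $r$ at every point of $\P^2$: use rows
$1,\dots,r$ if $x\ne0$, rows $2,\dots,r+1$ if $x=0\ne y$, and rows $3,\dots,r+2$
otherwise. Its cokernel is thus a rank two bundle $E_\Z$ on $\P^2_\Z$. Over each
field, the matrix is a minimal presentation of the module of twisted global
sections of this bundle, since line bundles on $\P^2$ have no $H^1$.

Apply Theorem~\ref{main} to $E_\Z\otimes\CC$, and enlarge $R$ so that
$E_R\cong E_\Z\otimes R$. For a positive proportion of the primes $p$ we obtain
$D_0(\A)\cong H^0_*(E_\Z\otimes\F_p)[a-p]$. This gives (1), with $t=p-a$.
\end{proof}

\section{Unbounded failure of the conjecture on criticality}

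Here we can write down the signed solution directly. Proposition~\ref{signed} is
then not needed, so the characteristic may be fixed in advance.

\begin{proof}[Proof of Theorem~\ref{critical}]
Choose an integer $k\ge\delta+2$ prime to $p$, and a large power $q$ of $p$ with
$q\equiv1\pmod k$. Choose, one at a time, $k$ non-horizontal lines whose $k^2$
values on $\mu$ are distinct. Let $T\subset G$ be this set of lines, and let $F_T$
be the product of their equations $y-\sigma x-\beta z$.

Proposition~\ref{realize} gives a set $U$ with $\pi_\zeta U=\one+\pi_\zeta T$, and
hence with $\abs U=q+k$. The arrangement $\A=\A(U)$ has $2q+1$ lines, and
$\abs{\A^H}\le q+2-k$ for all $H\in\A$. Therefore
\[
\abs\A-\abs{\A^H}\ge q+k-1\ge q+\delta .
\]
By Proposition~\ref{module},
\[
D_0(\A)\cong\set{(f,g)\in S[-q]\oplus S[k-q]\mid g\equiv F_Tf\bmod h}.
\]
This module has the basis $(1,F_T)$, $(0,h)$, both of degree $q$. So $\A$ is free
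with exponents $(1,q,q)$, and $\Omega^1(\A)\cong S[1]\oplus S[q]^2$ is nonzero in
degree $-q$.

To prove criticality we argue as in \cite[Theorem 4.2]{AD}. Suppose that
$0\ne\omega\in\Omega^1(\A\setminus\set H)_{-q}$. Extend $\omega$ to a vector space
basis $\omega,\omega'$ of $\Omega^1(\A)_{-q}$. Let
$\omega_0=d\alpha_{H'}/\alpha_{H'}$ for a line $H'\ne H$ of $\A$. Contraction with
$\theta_E$ sends $\omega_0$ to $1$, and it kills $\omega$ and $\omega'$ for reasons
of degree. Hence $\omega_0,\omega,\omega'$ is a basis of $\Omega^1(\A)$. The forms
$\omega_0,\omega,\alpha_H\omega'$ lie in $\Omega^1(\A\setminus\set H)$, and they
are a basis of it by Theorem~\ref{saito}. So $\A\setminus\set H$ is free with
exponents $(1,q,q-1)$. Theorem~\ref{adddel} now gives $\abs{\A^H}=q+1$, contrary
to $\abs{\A^H}\le q+2-k$. Thus $\A$ is $q$-critical.
\end{proof}

\begin{rem}
Lemma~\ref{cubes} uses that $1$ generates the additive group of the field, and
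Proposition~\ref{realize} uses that the field is finite. We therefore leave open
whether every rank two bundle is logarithmic over $\CC$, or over
$\overline{\F}_p$ for a fixed $p$. Theorem~\ref{betti} does show that any further
restriction on the Betti numbers of complex arrangements, if it is invariant under
shifts, must fail in infinitely many positive characteristics.
\end{rem}

\end{document}
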